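\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\aff}[1]{\overline{#1}^{\mathrm{aff}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quasi-Classical Braverman--Kazhdan Intertwiners via Kernels and Images}
\author{Claude}
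\date{Autonomous unpublished manuscript}

\begin{abstract}
Grantcharov and Slipper proved that, as the blocks of a parabolic subgroup $P\subset\SL_n(\C)$ are permuted, the affinizations of $T^*(\SL_n/[P,P])$ are related by $\SL_n\times L^{\ab}$-equivariant isomorphisms satisfying the Coxeter relations. We give a short proof using linear algebra and Hartogs' lemma. A simple reflection replaces the image of an endomorphism by its kernel, and this is an isomorphism outside codimension two. In terms of eigenvalues and rescaled Pl\"ucker vectors of eigenspaces, the same map is a transposition of coordinates, so all the Coxeter relations follow at once. We also check that the isomorphisms are Poisson.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group with maximal unipotent subgroup $U$. The Weyl group acts on the ring $\C[T^*(G/U)]$ by automorphisms that do not come from $G/U$ \cite{GR15,GK22}. This is the quasi-classical Gelfand--Graev action; for $\SL_2$ it exchanges positions and momenta on $T^*\A^2$. Over a local field, Braverman and Kazhdan \cite{BK02} found a parabolic generalization of the Gelfand--Graev operators, relating the spaces $L^2(G/[P,P])$ for the different parabolic subgroups $P$ with a given Levi subgroup $L$.

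For $G=\SL_n$, the quasi-classical form of these intertwiners was constructed by Grantcharov and Slipper \cite{GS26}, building on Wang's treatment of the Borel case \cite{Wan21}. They present $T^*(\SL_n/[P,P])$ as a quotient of a space of quiver representations, following \cite{DKS13}, and adapt the reflection functors of quiver theory to a special linear gauge group. The longest part of their proof concerns the braid relation. It uses Maffei's lemmas \cite{Maf02} to complete a hexagon of correspondences, follows the torsions of the resulting exact sequences, and solves a system of sign equations.

This paper gives a direct proof of their results. Let $P\subset\SL_n$ be a standard parabolic whose Levi subgroup $L$ has $k$ blocks. For $w\in S_k$, let $P^w$ be the standard parabolic with the blocks reordered by $w$. Every standard parabolic with Levi subgroup conjugate to $L$ has this form. Write $\aff{X}=\Spec\C[X]$, where $\C[X]=\Gamma(X,\mathcal O_X)$.\footnote{The rings $\C[T^*(\SL_n/[P,P])]$ are finitely generated \cite{FL25}, but the proof does not use this.} We prove the following three statements.

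\begin{thm*}[Theorem~\ref{main}]
For each $w\in S_k$ there is an isomorphism
\[
\Phi_w(P,P^w):\aff{T^*(\SL_n/[P,P])}\longrightarrow\aff{T^*(\SL_n/[P^w,P^w])}.
\]
\end{thm*}

\begin{prop*}[Proposition~\ref{equivariance}]
The map $\Phi_w$ commutes with $\SL_n$, and it carries the action of $h\in L^{\ab}$ to the action of $w(h)$.
\end{prop*}

\begin{thm*}[Theorem~\ref{coxeter}]
We have $\Phi_e=\Id$ and, for all $u,w\in S_k$,
\[
\Phi_u(P^w,P^{uw})\circ\Phi_w(P,P^w)=\Phi_{uw}(P,P^{uw}).
\]
In particular, the maps attached to simple reflections obey the Coxeter relations.
\end{thm*}

The proof has two steps. A point of $T^*(\SL_n/[P,P])$ is a flag, together with a volume element on each graded piece and a traceless matrix acting on each piece by a scalar. Two adjacent pieces form a subquotient on which a shift $y$ of this matrix acts, and generically the intermediate subspace is $\im y$. The first step is to replace $\im y$ by $\ker y$. This operation is defined and invertible outside codimension two, so it identifies the rings of functions.

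The second step replaces the verification of the braid relation. Where the $k$ scalars are distinct, we multiply the Pl\"ucker vector of each eigenspace by an explicit product of differences of eigenvalues; see \eqref{eta}. A point is then recorded by a list of $k$ pairs, and the $i$th reflection swaps the $i$th and $(i+1)$st entries of the list. Hence no relation has to be checked individually.

Sections~\ref{construction} and~\ref{relations} contain the whole proof, and use no result about quivers. In Section~\ref{complements} we show that the $\Phi_w$ are Poisson, and that our simple reflections are the reflection functors of \cite{GS26} for a particular choice of signs. Section~\ref{examples} gives examples.

Several of the ingredients have a history. The passage from image to kernel is Markman's stratified Mukai flop \cite{Mar01}, whose one-parameter deformation is described in \cite{Nam03} and \cite[Section~2]{Cau11}. For nilpotent matrices, Namikawa makes the same modification of a partial flag \cite[Lemma~4.1]{Nam04}, and he compares the determinants of image and kernel in the proof of \cite[Lemma~3.1]{Nam04}. Our first step lifts the deformed flop to a torus bundle. The determinantal locus that it discards also appears in \cite[Section~2.2]{GS26}, where Hartogs' lemma is used in the same way. In the Borel case, it is a familiar method to define a Weyl group action on a regular locus and then extend it to functions; compare \cite[Section~5.5]{GR15} and \cite[Proposition~4.2]{She20}. For the related description of these rings as Cox rings, see \cite{FL25,BG26}. What we add is the observation that the lifted flop is the intertwiner, together with the coordinates \eqref{eta} in which it becomes a transposition.

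\section{Intertwiners for Flags with Volume Elements}\label{construction}

We work over $\C$. An open subset of a smooth irreducible variety is \emph{big} if its complement has codimension at least $2$. By Hartogs' lemma, a regular function on a big open subset extends uniquely to the whole variety. A \emph{volume element} of a vector space $E$ is a nonzero element of its top exterior power $\det E$. For a subspace $A\subset E$, we denote the canonical isomorphism $\det A\otimes\det(E/A)\to\det E$ by $\wedge$.

\subsection{The flag model}

Let $P$ be the group of block upper triangular matrices in $\SL_n$ with block sizes $\mathbf s=(s_1,\dots,s_k)$, and set
\[
X_{\mathbf s}:=T^*(\SL_n/[P,P]).
\]
The determinants of the diagonal blocks identify $L^{\ab}=P/[P,P]$ with the torus $\{h\in(\C^*)^k:h_1\cdots h_k=1\}$. The group $S_k$ acts on $k$-tuples by $(w\mathbf s)_{w(j)}=s_j$. Thus $P^w$ has block sizes $w\mathbf s$, and $h\mapsto w(h)$ identifies the tori for $P$ and $P^w$. We write $\sigma_i$ for the transposition $(i,i+1)$.

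\begin{lemma}\label{model}
The variety $X_{\mathbf s}$ parametrizes triples $(F,\omega,x)$, where
\begin{enumerate}
\item $F$ is a flag $0=F_0\subset\dots\subset F_k=\C^n$ with $\dim F_j/F_{j-1}=s_j$;
\item $\omega_j$ is a volume element of $F_j/F_{j-1}$, and $\omega_1\wedge\dots\wedge\omega_k=e_1\wedge\dots\wedge e_n$;
\item $x\in\mathfrak{sl}_n$ preserves $F$ and acts on each $F_j/F_{j-1}$ by a scalar $\lambda_j$.
\end{enumerate}
An element $g\in\SL_n$ sends this triple to $(gF,g\omega,gxg^{-1})$. An element $h\in L^{\ab}$ multiplies each $\omega_j$ by $h_j$ and fixes $F$ and $x$.
\end{lemma}

\begin{proof}
The pairs $(F,\omega)$ form a torus bundle over the flag variety. Choosing adapted bases shows that $\SL_n$ acts transitively on them. The stabilizer of the standard pair $(F^0,\omega^0)$ consists of the elements of $P$ whose diagonal blocks have determinant $1$, so it is $[P,P]$. The annihilator of its Lie algebra under the trace form is the space $\mathfrak r$ of traceless block upper triangular matrices with scalar diagonal blocks. Thus $X_{\mathbf s}=\SL_n\times_{[P,P]}\mathfrak r$, and the identification is $[g,\xi]\mapsto(gF^0,g\omega^0,g\xi g^{-1})$. The actions are read off from $g'\cdot[g,\xi]\cdot l=[g'gl,l^{-1}\xi l]$, for $g'\in\SL_n$ and $l\in L$.
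\end{proof}

\subsection{The exchange of image and kernel}

Our aim in this subsection is the following.

\begin{thm}\label{main}
For each $w\in S_k$ there is an isomorphism $\Phi_w=\Phi_w(P,P^w):\aff{X_{\mathbf s}}\to\aff{X_{w\mathbf s}}$.
\end{thm}

Fix $i$, and assume for now that $a:=s_i\le b:=s_{i+1}$. To a point $(F,\omega,x)$ of $X_{\mathbf s}$ we attach
\[
E=F_{i+1}/F_{i-1},\quad A=F_i/F_{i-1},\quad y=(x-\lambda_{i+1})|_E,\quad t=\lambda_i-\lambda_{i+1}.
\]
To a point $(F',\omega',x')$ of $X_{\sigma_i\mathbf s}$ we attach
\[
E=F'_{i+1}/F'_{i-1},\quad K=F'_i/F'_{i-1},\quad y=(x'-\lambda'_{i})|_E,\quad t=\lambda'_{i+1}-\lambda'_{i}.
\]
Here $\dim A=a$ and $\dim K=b$. Condition (3) of Lemma~\ref{model}, for the pieces $i$ and $i+1$, reads
\begin{align}
yE\subset A,\qquad (y-t)A&=0 &&\text{on }X_{\mathbf s},\label{condA}\\
yK=0,\qquad (y-t)E&\subset K &&\text{on }X_{\sigma_i\mathbf s}.\label{condK}
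\end{align}
In both cases $\rk y\le a$ and $y(y-t)=0$. Let $\Omega\subset X_{\mathbf s}$ and $\Omega'\subset X_{\sigma_i\mathbf s}$ be the open subsets where $\rk y=a$. Counting dimensions gives $A=\im y$ on $\Omega$ and $K=\ker y$ on $\Omega'$.

\begin{defn}\label{exchange}
For $(F,\omega,x)\in\Omega$, define $\phi_i(F,\omega,x)=(F',\omega',x)$ by changing only $F_i$, $\omega_i$ and $\omega_{i+1}$, as follows. Put $F'_i/F_{i-1}=\ker y$. Let $\bar y:E/\ker y\to\im y$ be the isomorphism induced by $y$, and determine the new volume elements by
\begin{equation}\label{volumes}
(\det\bar y)(\omega'_{i+1})=\omega_i,\qquad \omega'_i\wedge\omega'_{i+1}=\omega_i\wedge\omega_{i+1}\in\det E.
\end{equation}
\end{defn}

\begin{prop}\label{flop}
The map $\phi_i$ is an isomorphism $\Omega\to\Omega'$ which interchanges $\lambda_i$ and $\lambda_{i+1}$. Both $\Omega$ and $\Omega'$ are big, and both contain the locus $t\ne0$.
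\end{prop}

\begin{proof}
Since $y(y-t)=0$, the $b$-dimensional space $K=\ker y$ satisfies \eqref{condK}. So $(F',\omega',x)$ is a point of $X_{\sigma_i\mathbf s}$ with $\lambda'_i=\lambda_{i+1}$ and $\lambda'_{i+1}=\lambda_i$. It has the same $E$, $y$ and $t$ as the original point, and therefore lies in $\Omega'$. Conversely, at a point of $\Omega'$, the $a$-dimensional space $A=\im y$ satisfies \eqref{condA}, and \eqref{volumes} determines $\omega_i$ and $\omega_{i+1}$. This gives the inverse map. Both maps are regular, because the kernel and image of a vector bundle endomorphism of constant rank are subbundles.

The complements of $\Omega$ and $\Omega'$ are $\SL_n$-stable, so their codimensions may be computed in the fibers over the standard pairs. There $y$ has the form
\[
\begin{pmatrix}t\,\Id_a&M\\0&0\end{pmatrix},\qquad\text{respectively}\qquad
\begin{pmatrix}0&M\\0&t\,\Id_a\end{pmatrix},
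\]
where $M$ has size $a\times b$, respectively $b\times a$. The function $t$ and the entries of $M$ are independent linear forms on the fiber. In either case, $\rk y<a$ exactly when $t=0$ and $\rk M<a$. Since $a\le b$, this is a proper closed subset of the hyperplane $t=0$, so it has codimension at least $2$.
\end{proof}

If $s_i>s_{i+1}$, we let $\phi_i$ be the inverse of the map just constructed for $\sigma_i\mathbf s$.

\begin{proof}[Proof of Theorem~\ref{main}]
In all cases $\phi_i$ is an isomorphism between big open subsets of $X_{\mathbf s}$ and $X_{\sigma_i\mathbf s}$. By Hartogs' lemma, $\phi_i^*$ is an isomorphism $\C[X_{\sigma_i\mathbf s}]\to\C[X_{\mathbf s}]$. Put $\Phi_i=\Spec\phi_i^*$. For general $w$, choose a word $w=\sigma_{i_m}\cdots\sigma_{i_1}$ and put $\Phi_w=\Phi_{i_m}\circ\dots\circ\Phi_{i_1}$.
\end{proof}

The theorem extends to parabolics that are not standard, since right translation by $g^{-1}$ identifies $\SL_n/[P,P]$ with $\SL_n/g[P,P]g^{-1}$.

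\begin{prop}\label{equivariance}
For $g\in\SL_n$, $h\in L^{\ab}$ and $p\in\aff{X_{\mathbf s}}$, we have
\[
\Phi_w(g\cdot p\cdot h)=g\cdot\Phi_w(p)\cdot w(h).
\]
\end{prop}

\begin{proof}
The property passes to inverses, composites and affinizations, so it suffices to check it for $\phi_i:\Omega\to\Omega'$ with $s_i\le s_{i+1}$. These open sets are stable under both groups. Definition~\ref{exchange} involves no choice of basis, so $\phi_i$ commutes with $\SL_n$. By \eqref{volumes}, scaling $(\omega_i,\omega_{i+1})$ by $(h_i,h_{i+1})$ scales $(\omega'_i,\omega'_{i+1})$ by $(h_{i+1},h_i)$.
\end{proof}

\section{The Coxeter Relations}\label{relations}

\begin{thm}\label{coxeter}
The map $\Phi_w$ does not depend on the word, reduced or not, chosen for $w$. Consequently $\Phi_e=\Id$ and $\Phi_u\Phi_w=\Phi_{uw}$. In particular, starting from any $P$,
\[
\Phi_i\Phi_i=\Id,\qquad \Phi_i\Phi_r=\Phi_r\Phi_i\ \ (|i-r|>1),\qquad \Phi_i\Phi_{i+1}\Phi_i=\Phi_{i+1}\Phi_i\Phi_{i+1}.
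\]
\end{thm}

Let $X^\circ_{\mathbf s}\subset X_{\mathbf s}$ be the dense open subset where $\lambda_1,\dots,\lambda_k$ are distinct. By Proposition~\ref{flop}, each $\phi_i$ restricts to an isomorphism $X^\circ_{\mathbf s}\to X^\circ_{\sigma_i\mathbf s}$. On $X^\circ_{\mathbf s}$ the matrix $x$ is diagonalizable, because $\prod_j(x-\lambda_j)=0$, and its eigenspaces $V_j=\ker(x-\lambda_j)$ satisfy $F_j=V_1\oplus\dots\oplus V_j$. Hence $\omega_j$ lifts uniquely to a Pl\"ucker vector $v_j\in\det V_j\subset\bigwedge^{s_j}\C^n$.

For $j\ne l$, define
\[
c_{j,l}=\begin{cases}
(\lambda_j-\lambda_l)^{s_j}&\text{if }s_j\le s_l,\\
(-1)^{s_js_l}(\lambda_l-\lambda_j)^{s_l}&\text{if }s_j\ge s_l.
\end{cases}
\]
The two expressions agree when $s_j=s_l$, since $s_j^2\equiv s_j\pmod 2$. Now put
\begin{equation}\label{eta}
\eta_j=\Big(\prod_{l<j}c_{j,l}\Big)v_j,\qquad \nu(F,\omega,x)=\big((\lambda_1,\eta_1),\dots,(\lambda_k,\eta_k)\big).
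\end{equation}

\begin{lemma}\label{swap}
The map $\nu$ is injective on $X^\circ_{\mathbf s}$, and $\nu\circ\phi_i=\sigma_i\circ\nu$.
\end{lemma}

\begin{proof}
The $\lambda_j$ determine the nonzero numbers $c_{j,l}$, so $\nu$ determines every $v_j$, and hence every $V_j$. From these one recovers $F$, $\omega$ and $x$.

For the second claim, passing to inverses lets us assume $a=s_i\le b=s_{i+1}$. We mark the data of the image point with primes. The map $\phi_i$ fixes $x$ and interchanges $(s_i,\lambda_i)$ with $(s_{i+1},\lambda_{i+1})$. Therefore $V'_j=V_{\sigma_i(j)}$ and $c'_{j,l}=c_{\sigma_i(j),\sigma_i(l)}$. On $E\cong V_i\oplus V_{i+1}$, the operator $y$ is $t$ on the first summand and $0$ on the second. So \eqref{volumes} gives
\begin{equation}\label{generic}
v'_{i+1}=t^{-a}v_i=c_{i,i+1}^{-1}\,v_i,\qquad v'_i=(-1)^{ab}t^{a}v_{i+1}=c_{i+1,i}\,v_{i+1}.
\end{equation}
It follows that
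\[
\eta'_i=\Big(\prod_{l<i}c_{i+1,l}\Big)v'_i=\eta_{i+1},\qquad
\eta'_{i+1}=\Big(\prod_{l<i}c_{i,l}\Big)c_{i,i+1}\,v'_{i+1}=\eta_i.
\]
If $j\ne i,i+1$, then $v'_j=v_j$ and $\sigma_i$ preserves the set $\{l:l<j\}$, so $\eta'_j=\eta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coxeter}]
Let $\phi:X^\circ_{\mathbf s}\to X^\circ_{w\mathbf s}$ be the composite of the $\phi_i$ along any word for $w$. By Lemma~\ref{swap} we have $\nu\circ\phi=w\circ\nu$, and this determines $\phi$ because $\nu$ is injective. For $f\in\C[X_{w\mathbf s}]$, the function $\Phi_w^*f$ equals $f\circ\phi$ on the dense subset $X^\circ_{\mathbf s}$. So it too is independent of the word.
\end{proof}

\section{Poisson Brackets and Reflection Functors}\label{complements}

The three statements of the introduction are now proved. We add two complements.

\begin{prop}
Each $\Phi_w$ is a Poisson isomorphism.
\end{prop}

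\begin{proof}
It suffices to show that $\phi_i$ is symplectic on $X^\circ_{\mathbf s}$ when $a=s_i\le b=s_{i+1}$. Consider the pairs $(g,\xi)$, where $g\in\SL_n$ and $\xi\in\mathfrak r$ is diagonal with distinct $\lambda_j$. They surject onto $X^\circ_{\mathbf s}$ by $(g,\xi)\mapsto[g,\xi]$, so identities between differential forms may be checked after pullback. The Liouville form $\theta$ pulls back to $\tr(\xi g^{-1}dg)$.

Let $D$ be the diagonal matrix with one entry $t^{-a}$ in block $i$, one entry $(-1)^{ab}t^a$ in block $i+1$, and all other diagonal entries $1$. Let $\pi$ be the permutation matrix which, acting on the right, interchanges these two blocks of columns. By \eqref{generic}, $\phi_i$ lifts to $(g,\xi)\mapsto(gD\pi,\pi^{-1}\xi\pi)$. Since $D$ commutes with $\xi$,
\[
\phi_i^*\theta'-\theta=\tr(\xi D^{-1}dD)=a(\lambda_{i+1}-\lambda_i)\frac{dt}{t}=-a\,dt.
\]
Hence $\phi_i^*d\theta'=d\theta$.
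\end{proof}

Next we compare with \cite[Section~2.2]{GS26}. Put $d_j=\dim F_j$. The quiver representation $B$ corresponding to $(F,\omega,x)$ has the spaces $F_j$, with volume elements $\vol_j=\omega_1\wedge\dots\wedge\omega_j$. Its arrows are the inclusions $\alpha_j:F_j\to F_{j+1}$ and the maps $\beta_j=x-\lambda_{j+1}:F_{j+1}\to F_j$. Write
\[
\mathrm{out}(B)=\begin{pmatrix}\beta_{i-1}\\ \alpha_i\end{pmatrix},\qquad \mathrm{in}(B)=\begin{pmatrix}-\alpha_{i-1}&\beta_i\end{pmatrix}.
\]
For $s_i\le s_{i+1}$, the reflection functor with torsion $\tau\in\C^*$ sends $B$ to $B'$ when the following hold.
\begin{itemize}
\item[(C1)] $B$ and $B'$ agree away from the vertex $i$.
\item[(C2)] The maps $\mathrm{out}(B')$ and $\mathrm{in}(B)$ form an exact sequence $0\to F'_i\to F_{i-1}\oplus F_{i+1}\to F_i\to0$, in which $\vol'_i\wedge\vol_i=\tau\,\vol_{i-1}\wedge\vol_{i+1}$.
\item[(C3)] $\mathrm{out}(B')\,\mathrm{in}(B')-\mathrm{out}(B)\,\mathrm{in}(B)$ is multiplication by the scalar $\alpha_{i-1}\beta_{i-1}-\beta_i\alpha_i$, which here equals $\lambda_{i+1}-\lambda_i$.
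\end{itemize}

\begin{prop}\label{comparison}
For $s_i\le s_{i+1}$, the map $\Phi_i$ is the reflection functor with torsion $\tau=(-1)^{d_{i-1}s_{i+1}}$.
\end{prop}

\begin{proof}
Let $B$ and $B'$ correspond to a point of $\Omega$ and its image under $\phi_i$. Condition (C1) holds by construction. For (C3), we have
\[
\mathrm{out}(B)\,\mathrm{in}(B)=\begin{pmatrix}\lambda_i-x&(x-\lambda_i)(x-\lambda_{i+1})\\-1&x-\lambda_{i+1}\end{pmatrix},
\]
and interchanging $\lambda_i$ with $\lambda_{i+1}$ adds $(\lambda_{i+1}-\lambda_i)\Id$.

For (C2), put $z=x-\lambda_{i+1}$. The two maps are $v\mapsto(zv,v)$ and $(u,v)\mapsto zv-u$. The sequence is exact because $F'_i/F_{i-1}=\ker y$ and $F_i/F_{i-1}=\im y$. Choose lists of vectors $f$, $p$, $q$ representing $\vol_{i-1}$, $\omega'_i$, $\omega'_{i+1}$. By \eqref{volumes}, $\vol_i=f\wedge zq$ and $\vol_{i+1}=f\wedge p\wedge q$. With $d=d_{i-1}$ and $b=s_{i+1}$, we obtain
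\[
\vol'_i\wedge\vol_i=(zf,f)\wedge(zp,p)\wedge(-f,0)\wedge(0,q)=(-1)^{d+d(d+b)}\,\vol_{i-1}\wedge\vol_{i+1}.
\]
The sign equals $(-1)^{db}$.
\end{proof}

\begin{remark}
Grantcharov and Slipper obtain the Coxeter relations with a different formula for the sign $\tau$, and note that the choice is not unique. Theorem~\ref{coxeter} establishes the relations for the sign in Proposition~\ref{comparison}. Rescaling $(\omega'_i,\omega'_{i+1})$ by $(\gamma,\gamma^{-1})$ multiplies $\tau$ by $\gamma$. So each of their simple reflections differs from ours by the action of a constant element of $L^{\ab}$ of order at most $2$.
\end{remark}

\section{Examples}\label{examples}

\subsection{Blocks of sizes $1$ and $n-1$}

On $X_{(1,n-1)}$, put $q=\omega_1\in\C^n$. Then $y=qp$ for a unique row vector $p$, and $x$ is the traceless part of $y$. On $X_{(n-1,1)}$, let $p$ be the row vector with kernel $F'_1$ and $p(\omega'_2)=1$. Then $y=qp$ for a unique column vector $q$. Thus
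\[
X_{(1,n-1)}=\{(q,p):q\ne0\},\qquad X_{(n-1,1)}=\{(q,p):p\ne0\},
\]
and $\phi_1$ is the identity on the intersection of these two subsets of $\A^{2n}$. Both affinizations are $\A^{2n}$.

For $n=2$, these are two coordinate systems on the same variety. Using the first on both source and target, we find
\[
\Phi_1(q_1,q_2,p_1,p_2)=(p_2,-p_1,-q_2,q_1).
\]
This is the symplectic Fourier transform, as in \cite[Section~5.1]{GS26}.

\subsection{The Borel case}

If every $s_j=1$, then $c_{j,l}=\lambda_j-\lambda_l$. The operator $(x-\lambda_1)\cdots(x-\lambda_{j-1})$ kills $F_{j-1}$. Hence, for any lift $u_j\in F_j$ of $\omega_j$,
\[
\eta_j=(x-\lambda_1)\cdots(x-\lambda_{j-1})\,u_j.
\]
These $n$ vectors are therefore regular on all of $T^*(\SL_n/U)$. The action of $S_n$ on the affinization fixes $x$ and permutes the pairs $(\lambda_j,\eta_j)$ of eigenvalues and eigenvectors.

\end{document}
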